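\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=2cm,bottom=2cm,left=1.5cm,right=1.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\begin{document}
\title{Small multiple blocking sets with two intersection numbers in $\PG(2,q)$}
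\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linearity conjecture for multiple blocking sets predicts that a small $t$-fold blocking set of $\PG(2,q)$ is a union of linear sets. The known results in this direction split the set into $1$-fold blocking sets. For general $t$ this cannot be done, because linear sets of higher rank appear.

We prove the conjecture for sets with two intersection numbers and at most $(t+c)q$ points, where $c>0$ is an absolute constant. There is no further condition on $t$, on $q$ or on the characteristic. Such a set is a line or a disjoint union of maximum scattered linear sets. In the second case $q$ is a square and the set has exactly $t(q+\sqrt q+1)$ points.
\end{abstract}

\section{Introduction}

Let $q$ be a power of the prime $p$. A point set $\cB$ of $\PG(2,q)$ is a \emph{$t$-fold blocking set} if no line contains fewer than $t$ of its points. Csajb\'ok, Kepes, Robin, S\'ogor, Wang and Williams \cite{source} conjectured that the minimum size of such a set is $t(q+q/q_0+1)$ when the order $q_0$ of the largest proper subfield is large compared with $t$, and they constructed sets of this size for $t=2,3$. Behind this lies the linearity conjecture of Sziklai \cite{linconj}, according to which small multiple blocking sets are unions of linear multiple blocking sets. The following results are known.

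\begin{enumerate}
\item For $t=1$, Sz\H onyi \cite{1modp} proved that lines meet small minimal blocking sets in $1 \pmod p$ points. A proof of their linearity is given in the recent preprint \cite{Sz26} of Sziklai.
\item For square $q$ and $t=O(q^{1/6})$, the smallest $t$-fold blocking sets are disjoint unions of Baer subplanes, by Blokhuis, Storme and Sz\H onyi \cite{BSS}. See \cite{BLSS} for a $t \pmod p$ theorem.
\item The preprint \cite{split} gives conditions under which a small weighted $t$-fold blocking set is a sum of lines and small minimal blocking sets.
\item In general the parts cannot be $1$-fold blocking sets. Ball, Blokhuis and Lavrauw \cite{BBL} found linear $(r+1)$-fold blocking sets in $\PG(2,r^4)$ which are not disjoint unions of Baer subplanes. These belong to the family of maximum scattered linear sets \cite{BL,BL2}, see Example \ref{ex}.
\end{enumerate}

We say that $\cB$ has \emph{type $(t,t+R)$} if its intersection numbers with lines are exactly $t$ and $t+R$. The sets in (2) and (4) are of this kind. Such sets give equality in the counting bound for $t \pmod R$ sets (see \eqref{var}), and they correspond to projective two-weight codes of dimension three \cite{CK}. We classify the small ones.

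\begin{Th}\label{main}
There is an absolute constant $c>0$ with the following property. Let $t,R\geq1$ and let $\cB$ be a set of type $(t,t+R)$ in $\PG(2,q)$ with $|\cB|\leq(t+c)q$. Then either $\cB$ is a line, or $q$ is a square, $R=\sqrt q$, $|\cB|=t(q+\sqrt q+1)$, and $\cB$ is a disjoint union of maximum scattered linear sets over subfields of $\F_{\sqrt q}$.
\end{Th}

The subfield may vary from part to part. In planes of non-square order only lines remain. In planes of square order the size is the one in the conjecture of \cite{source}, and we obtain a characterization.

\begin{Cor}\label{cor}
Let $q$ be a square, $1\le t\leq c\sqrt q/2$, and let $\cB$ be a $t$-fold blocking set of size $t(q+\sqrt q+1)$. Every line meets $\cB$ in $t\pmod{\sqrt q}$ points if and only if $\cB$ is a disjoint union of maximum scattered linear sets over subfields of $\F_{\sqrt q}$.
\end{Cor}

Some bound on the size is needed, as unitals and the set of type $(4,9)$ in $\PG(2,125)$ from \cite{BD} show. Our constant is far below the value $1/2$ in the usual definition of small. We do not prove the conjecture for sets with more than two intersection numbers. The main obstacle is that the curve in Lemma \ref{geom}(2) may then have cusps.

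In Section \ref{sec:prel} we turn the R\'edei polynomial of $\cB$ into a hypersurface of $\PP^2\times\PP^2$, building on the methods of Blokhuis \cite{Blokhuis} and Sz\H onyi \cite{1modp}. In Section \ref{sec:bil} we show that it satisfies an equation which is bilinear over high powers. This is an analogue of the theorem of Pardini \cite{Pardini} and Hefez \cite{Hefez} on smooth non-reflexive plane curves. In Section \ref{sec:multi} we make the equation multilinear in Frobenius powers of the variables and write it as a determinant. In Section \ref{sec:end} we read off the linear set. The results of \cite{Sz26,split} are not used.

\section{Preliminaries}\label{sec:prel}

We work over the algebraic closure $\F$ of $\F_q$. On $\F^3$ we use the standard bilinear form $\la\,,\ra$ and the cross product. If $S$ is a power of $p$, then $v^S$ denotes the coordinatewise power. We write $v\parallel w$ if the two vectors are linearly dependent. The $j$-th Hasse derivative in direction $v$ is $\partial_v^{(j)}$.

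\subsection{Linear sets and parameters}

Let $q=r^h$ and put $[j]=(r^j-1)/(r-1)$. An $\F_r$-subspace $U$ of $\F_q^3$ defines the \emph{linear set} $\cL_U$ of points spanned by its nonzero vectors, of \emph{rank} $\dim U$. The \emph{weight} $w(P)$ of a point, or $w(\ell)$ of a line, is the dimension of its intersection with $U$. The linear set is \emph{scattered} if its points have weight one. Recall that the Moore determinant $\det(\lambda_k^{r^j})_{0\le j,k<m}$ is, up to a nonzero constant, the product of the $[m]$ pairwise non-proportional $\F_r$-linear forms in the $\lambda_k$.

\begin{Ex}\label{ex}
A scattered linear set in $\PG(2,r^h)$ has rank at most $3h/2$. In case of equality we call it \emph{maximum scattered}. It then has type $(t,t+\sqrt q)$ and size $t(q+\sqrt q+1)$, where $t=[h/2]$, see \cite{BL}. Such sets exist for all $r$ and all even $h$ \cite{BBL,BGMP,CMPZ}; for $h=2$ they are Baer subplanes. Their size is $tq+(q-1)/(r-1)$, so they satisfy the hypothesis of Theorem \ref{main} once $r\geq1+1/c$.
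\end{Ex}

Suppose that $\cB$ is a nonempty proper subset of the plane and each line $\ell$ meets it in $t+RE(\ell)$ points, with integers $E(\ell)\geq0$. Write $n=|\cB|=t(q+1)+Rd$ and $Q=q/R$. The sum of $E(\ell)$ over the lines through a point is $d$ for points outside $\cB$, and $d+Q$ for points of $\cB$. So $d$ and $Q$ are integers. The sum over all lines is $n^*=d(q+1)+Qt$. Hence $n(d+Q)=\sum E(\ell)(t+RE(\ell))$, that is,
\begin{equation}\label{var}
tQ(q+1-t-R)-dR(q+1-d-Q)=R\sum_\ell E(\ell)(E(\ell)-1).
\end{equation}
If $R=Q$ and $t=d$, then $E(\ell)\leq1$ for all $\ell$. Thus Corollary \ref{cor} follows from Theorem \ref{main} and Example \ref{ex}.

From now on $\cB$ is as in Theorem \ref{main}, it is not a line, and $c$ is sufficiently small. The $n^*$ lines with $t+R$ points are called \emph{long}. We have $t+Rd\leq cq$, and both sides of \eqref{var} vanish. If $d=0$, then $t+R=q+1$, so $R=q$ and $\cB$ is a line. Hence $d\geq1$, and \eqref{var} gives $tQ/(dR)=1+O(c)$. Put $\kappa=\max(t/R,d/Q)$. Then
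\begin{equation}\label{kappa}
0.9\kappa\leq t/R,\ d/Q\leq\kappa\leq2c .
\end{equation}

\subsection{The hypersurface of the blocking set}

Use coordinates $(x,y)$ on $\PP^2\times\PP^2$, with hyperplane classes $h_x,h_y$. Define
\[X=\{\la x^R,y\ra=0\},\qquad\Theta=\{\la x^R,y\ra=\la x,y^Q\ra=0\}.\]
Both are smooth and irreducible. For a point $P$ and a line $\ell$ of $\PG(2,q)$, the surface $\Theta$ contains the lines
\[F_P=\{P\}\times\{y:\la P^R,y\ra=0\},\qquad F_\ell=\{x:\la x,\ell\ra=0\}\times\{\ell^R\}.\]
They meet, transversally, if and only if $P\in\ell$.

\begin{Prop}\label{G}
There is a form $G(x,y)$ of bidegree $(t,d)$ whose divisor on $\Theta$ is $\sum_{P\in\cB}F_P+\sum_{\ell\text{ long}}F_\ell$.
\end{Prop}
\begin{proof}
The polynomial $H(\ell)=\prod_{P\in\cB}\la P,\ell\ra$ has multiplicity at least $t$ at every point of $\F_q^3$. By Bruen's theorem \cite{Bruen} it lies in the $t$-th power of the ideal generated by the $\ell_j^q-\ell_j$. Taking leading forms gives $H=\hat H(\ell,\ell^q)$, with $\hat H$ of bidegree $(t+Rd,t)$. The Hasse derivatives of $\hat H(\ell,\ell')$ in $\ell$ of order less than $t$ vanish whenever $\ell=\ell'\in\F_q^3$. Their degree is less than $q$, so they vanish on the whole diagonal. Thus the form $\hat H(\ell,\cdot)$ of degree $t$ has a $t$-fold point at $\ell$, and it depends only on $\ell\times\ell'$. We obtain a section $G_0(x,\ell)$ of $\mathcal O(t,Rd)$ on the flag variety $\la x,\ell\ra=0$ with $H=G_0(\ell\times\ell^q,\ell)$.

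On the pencil through a point $P$ of $\PG(2,q)$ we have $\ell\times\ell^q=\phi(\ell)P$, where $\phi$ has simple zeros at the $q+1$ rational lines. Hence $G_0(P,\cdot)$ is zero if $P\in\cB$. Otherwise it is the $R$-th power of a form whose roots are the long lines through $P$. Put $x=(\xi,z,1)$, $\ell=(a,-1,z-a\xi)$ and $G_0=\sum c_j(\xi,z)a^j$. If $R\nmid j$, then $c_j$ vanishes on $\F_q^2$ and has degree less than $q$, so $c_j=0$. Therefore $G_0$ descends along the finite map $(x,\ell)\mapsto(x,\ell^R)$ to a rational section of $\mathcal O(t,d)$ on $X$. This section is regular since $X$ is normal, and it extends to a form $G$ since line bundles on $\PP^2\times\PP^2$ have no $H^1$.

As $H\neq0$, the form $G$ is nonzero on $\Theta$. It vanishes on the lines in the statement (for $F_\ell$, it vanishes at $q+1>t$ points). Its divisor on $\Theta$ has $h_y$-degree $n$ and $h_x$-degree $n^*$, so there is nothing else in it.
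\end{proof}

Intersecting this divisor with $F_\ell$ gives $F_\ell^2=-R$ on $\Theta$, first for long lines and then, by projective equivalence, for all lines. Let $G'$ be an irreducible factor of $G$, of bidegree $(t',d')$, and let $\cB'$ consist of the points $P$ such that $G'$ vanishes on $F_P$. Then $|\cB'|=t'(q+1)+Rd'$, and intersecting with $F_\ell$ shows that each line meets $\cB'$ in $t'$ or $t'+R$ points. If $t'=0$, then $\la P^R,y\ra$ divides $G$ for some $P$, and all lines through $P$ are long, contrary to $d+Q\le q$. Similarly $d'\neq0$. So the sets $\cB'$ partition $\cB$ and satisfy our hypotheses.

\emph{We may therefore assume that $G$ is irreducible, and we have to prove that $\cB$ is a maximum scattered linear set.} Put $Y=\{G=0\}$. The situation is symmetric under the exchange of $(x,t,R)$ with $(y,d,Q)$ and of the points of $\cB$ with the long lines. We use the symmetric versions of our statements freely.

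The tangent plane of $\Theta$ at any point is that of a product of two lines. Hence $\nabla_xG$ is not identically zero on $F_P$ for $P\in\cB$, and $\nabla_yG$ is not identically zero on $F_\ell$ for long $\ell$. The \emph{size} of a form $F$ of bidegree $(\alpha,\beta)$ is $|F|=\max(\alpha/t,\beta/d)$.

\begin{Lemma}\label{rig}
\begin{enumerate}[\rm(1)]
\item Distinct irreducible forms of $x$-degree less than $R$ cut out distinct prime divisors on $X$.
\item If $S$ is a power of $p$ and $G$ divides $F\in\F[x,y^S]$, then $G^S$ divides $F$.
\item If an effective $2$-cycle $Z$ on $Y$ contains $F_P$ for all $P\in\cB$, then $Z(Rh_x+h_y)h_y\geq tq/2$.
\item If $|F|\leq1/(10\kappa)$ and $F$ vanishes on $F_P$ for all $P\in\cB$, then $G\mid F$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The ring $\F[x,y]/\la x^R,y\ra$ is factorial, since a coordinate of $x$ is prime and inverting it gives a localized polynomial ring. Identities of $x$-degree less than $R$ lift to $\F[x,y]$. This gives (1). Part (2) holds because $\nabla_yG\neq0$. In (3), if $Z$ contains the irreducible surface $X\cap Y$, then the degree in question is at least $R^2d\geq tq/2$. Otherwise $Z\cap X$ is a curve containing $n$ lines $F_P$. Finally, the cycle cut on $Y$ by a form $F$ as in (4) would have degree at most $|F|(2Rtd+t^2)\leq0.3tq$.
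\end{proof}

\begin{Lemma}\label{geom}
\begin{enumerate}[\rm(1)]
\item At a general point, in affine coordinates $x=(\xi,z)$, the hypersurface $Y$ is a formal graph $z=\varphi(\xi,y)$, and $y\mapsto(\varphi,\partial_\xi\varphi)$ has nonzero Jacobian. In other words, the direction of $\nabla_xG$ has nonzero derivative along the curves $x=\mathrm{const}$ of $Y$.
\item For general lines $\lambda,\mu$, the curve $C=Y\cap(\lambda\times\mu)$ is integral and its only singularities are nodes.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call the singular points of the curve $Y\cap\Theta$ \emph{crossings}. There are $n(d+Q)$ of them. At most $nd$ are zeros of $\nabla_xG$, and at most $n^*t<nQ$ are zeros of $\nabla_yG$. At one of the others, choose coordinates $x=(\xi,z)$, $y=(a,b)$ in which the two lines are the $\xi$-axis and the $a$-axis. Modulo terms of order three, $\Theta$ is $z=b=0$. So $G=\alpha z+\beta b+\delta\xi a+\cdots$ with $\alpha\beta\delta\neq0$, where the omitted quadratic terms involve $z$ or $b$. This proves (1).

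The curve $C$ is irreducible by Bertini's theorem. The pairs $(\lambda,\mu)$ form a $4$-dimensional family. Those tangent to $Y$ at a smooth point, or meeting a fixed curve, form families of dimension at most three. So the singular points of $C$ lie on $2$-dimensional components of the singular locus of $Y$. Such a component meets $\Theta$, necessarily in a crossing. There the quadratic part of $G$ is nondegenerate on some product of lines. By openness the same holds for a general point of the component and general lines through it.
\end{proof}

Let $\delta$ be the number of nodes of $C$, and let $g$ be the genus of its normalization $\tilde C$. The normal bundle of the immersion $\tilde C\to\lambda\times\mu$ has degree
\[\nu=2td-2\delta=2g-2+2t+2d\geq t+d.\]
Put $\gamma=\nu/(td)$, so that $1/t+1/d\leq\gamma\leq2$. At this stage $\gamma$ could be very small: $Y$ could resemble a union of many hypersurfaces.

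\section{A bilinear equation}\label{sec:bil}

\subsection{Flatness}

We begin with two local lemmas. For a function field $K/k$ with a separating transcendence basis, let $T\colon K\to K[[\alpha]]$ be the Taylor expansion.

\begin{Lemma}\label{desc}
Let $A$ be a matrix and $v\neq0$ a vector over $K$, such that $T(A)v$ vanishes to order $m\geq4$. Suppose that vanishing to order three determines $v$ up to a scalar. Then $v$ is proportional to a vector over $kK^s$, where $s\geq m-2$ is a power of $p$.
\end{Lemma}
\begin{proof}
Stack the Hasse derivatives of $A$ of order at most two into a matrix $A'$. Its kernel is spanned by $v$, and we normalize an entry of $v$ to $1$. Now $T(A')T(v)=0$, and $T(A')v$ vanishes to order $m-2$. Hence so does $T(v)-v$. Thus all Hasse derivatives of $v$ of orders $1,\dots,m-3$ vanish.
\end{proof}

\begin{Lemma}\label{fund}
Let $f$ be a formal map between planes with invertible differential. Suppose that $\partial_v^{(j)}f\parallel\partial_vf$ identically, for all $v$ and $2\leq j<m$. Then $f$ agrees with a projectivity modulo terms of order $m$.
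\end{Lemma}
\begin{proof}
The hypothesis says that lines are mapped to lines modulo order $m$, so it is preserved by composition with projectivities. Normalize $f(\alpha)=\alpha+f_j(\alpha)+\cdots$, with $f_j$ homogeneous of degree $2\le j<m$. At the origin we get $f_j(v)\parallel v$, so $f_j=\psi(\alpha)\alpha$ for a form $\psi$. For $j=2$ this term is removed by a projectivity. For $j\geq3$, the part of $\partial_v^{(j-1)}f\wedge\partial_vf$ which is linear in $\alpha$ equals $\psi(v)\,\alpha\wedge v$. Hence $\psi=0$.
\end{proof}

We call $Y$ \emph{$m$-flat} if at its general point both plane curves $G(x,\cdot)=0$ and $G(\cdot,y)=0$ meet their tangent lines with multiplicity at least $m$. Let $K=\F(Y)$.

\begin{Lemma}\label{flat}
If $Y$ is $m$-flat, $m\geq6$, then there is an invertible matrix $M$ over $K^s$, with $s\geq m-3$, such that $\la Mx,y\ra=0$ on $Y$. Any matrix over a field $K^{s'}$, $s'\geq3$, which satisfies this equation is a multiple of $M$.
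\end{Lemma}
\begin{proof}
Expand at the generic point as in Lemma \ref{geom}(1). Flatness in $x$ gives $\varphi\equiv\varphi_0(y)+\xi\varphi_1(y)\pmod{\xi^m}$, and $f=(\varphi_0,\varphi_1)$ has invertible differential. Flatness in $y=(a,b)$ gives $\partial_v^{(j)}\varphi=0$ for $1\le j<m$, where $v=(\partial_b\varphi,-\partial_a\varphi)$. Modulo $\xi^m$ this is a polynomial identity of degree $j+1$ in $\xi$. So for $j<m-1$ it holds exactly with $\varphi_0+\xi\varphi_1$ in place of $\varphi$. As $\xi$ varies, $v$ takes a general direction. By Lemma \ref{fund}, $f$ is a projectivity modulo order $m-1$.

Thus, to order $m-1$, the hypersurface is given by a nondegenerate bilinear form with coefficients in $K$. In suitable coordinates this form is $z-b-a\xi$. A bilinear form which vanishes to order three on $z=b+a\xi$ is a multiple of it. This gives uniqueness, and Lemma \ref{desc} gives existence.
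\end{proof}

\begin{Lemma}\label{order}
The hypersurface $Y$ is $\lfloor1/(20\kappa\gamma)\rfloor$-flat.
\end{Lemma}
\begin{proof}
Let $1\le j\leq1/(20\kappa\gamma)$, and let $F$ be the coefficient of $\tau^j$ in $G(x,y+\tau\nabla_yG\times z)$, where $z$ is a constant vector. For $P\in\cB$ we have $\nabla_yG\parallel P^R$ on $F_P$, so $F$ vanishes there. Suppose that $G\nmid F$. Let $Z$ be the cycle cut on $Y$ by $F$, without its components in the singular locus. It still contains these lines $F_P$. We have $|F|\leq j+1$, and $F$ vanishes to order $j$ on both branches of each node of $C$. Hence $Zh_xh_y\leq2td+j\nu$ and $Zh_y^2\leq(j+1)t^2$. Using $1/\gamma\leq d$ and $td\leq\kappa^2q$, we get
\[Z(Rh_x+h_y)h_y\leq(2\kappa+1/20+\kappa/10)\,tq,\]
contrary to Lemma \ref{rig}(3). The other half is symmetric.
\end{proof}

If the matrix $M$ of Lemma \ref{flat} is proportional to a constant matrix, then $G$ is bilinear. Otherwise, let $s$ be the largest power of $p$ for which $M$ can be taken over $K^s$. Then
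\begin{equation}\label{s}
s\geq\frac1{30\kappa\gamma}\geq\frac1{60\kappa}.
\end{equation}

\subsection{Extending the equation}

So far the entries of $M$ are only functions on $Y$. We first extend them to algebraic functions, and then show that these have no ramification.

\begin{Prop}\label{ext}
If $G$ is not bilinear, then $M$ can be represented by a matrix of coprime forms in $\F[x^s,y^s]$ such that $\la Mx,y\ra=Ge_1$ with $|e_1|\leq1/8$.
\end{Prop}

We use Mumford's intersection numbers on normal surfaces \cite{Mumford}. They are sums of nonnegative local terms for distinct curves, they satisfy the projection formula, and $(K_\Sigma+\Gamma)\Gamma\geq2g(\Gamma)-2$ for an integral curve $\Gamma$ on $\Sigma$. By the Hodge index theorem,
\begin{equation}\label{hodge}
(DD')\,A^2\leq2(DA)(D'A)\qquad\text{for nef classes }A,D,D'.
\end{equation}

\begin{proof}
Let $\lambda,\mu$ be generic, and work on $\Sigma_0=\lambda\times\mu\cong\PP^1\times\PP^1$ over the algebraic closure of $\F(\lambda,\mu)$. Take coordinates adapted to $\lambda$ and $\mu$. Let $N$ be the entrywise $s$-th root of $M$, and let $n_C$ be the degree of the map $N\colon\tilde C\to\PP^8$. The restriction of our equation is
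\[\Phi=\sum_{j,k\in\{0,1\}}N_{jk}^s\,x_ky_j .\]
Write $N_0$ for the $2\times2$ block of $N$ which occurs here. Since $M$ is invertible, $\det N_0\not\equiv0$. Moreover $N_0$ has no zero on $\tilde C$. Indeed, on the normalization of $Y$ the map $N$ is regular outside a curve. A zero of $N_0$ can occur only over the surface $\det N=0$, and it imposes a further condition on $(\lambda,\mu)$. Put $\eta=10^{-4}$.

\medskip\noindent\emph{Step 1: the degree of $N$.} Along $\tilde C$, the differential $d\Phi$ is a section of the conormal bundle twisted by a bundle of degree $sn_C+t+d$. At a zero of this section the bilinear form is a nonzero multiple of the product of the two local coordinates. So the zero is simple and $\det N_0$ vanishes there. Hence
\begin{equation}\label{nC}
\nu\leq sn_C+t+d\leq\nu+2n_C,\qquad n_C\leq2\nu/s\leq60\kappa\gamma\nu .
\end{equation}

\noindent\emph{Step 2: an algebraic extension.} Divide $N$ by a nonzero entry, and let $\rho_1,\dots,\rho_8$ be the other entries. Consider polynomials $\Psi(\xi,a,\tau)$ on $\Sigma_0\times\PP^1$ of degrees at most $\lfloor\eta\gamma t\rfloor$, $\lfloor\eta\gamma d\rfloor$ and $\lceil5/(\eta^2\gamma)\rceil$. They form a space of dimension greater than $5\nu$. Substituting $\tau=\rho_k$ gives sections of a line bundle on $\tilde C$ whose degree is at most $3\eta\nu$, by \eqref{nC}. So some nonzero $\Psi_k$ vanishes at $\rho_k$, and we take one of least total degree.

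We claim that $\partial_\tau\Psi_k(\rho_k)\neq0$. Otherwise $d\Psi_k$ is a section of a twisted conormal bundle of degree at most $-\nu+3\eta\nu<0$. Then all partial derivatives of $\Psi_k$ vanish at $\rho_k$. By minimality they are zero, so $\Psi_k$ is a $p$-th power, again contrary to minimality.

By Hensel's lemma, $\rho_k$ lifts to a root $\hat\rho_k$ of $\Psi_k$ in the completed local ring of $\Sigma_0$ along $C$. These roots generate a finite separable extension $L$ of the function field of $\Sigma_0$, and they extend $N$ and $\Phi$ to $L$. Let $\Sigma_1$ be the normalization of $\Sigma_0$ in $L$. Let $\Sigma'$ and $\Sigma$ be the normalized graphs of $(\hat\rho_k)\colon\Sigma_1\dashrightarrow(\PP^1)^8$ and of $N\colon\Sigma_1\dashrightarrow\PP^8$. On each of the three surfaces, $\pi$ is the map to $\Sigma_0$, and $\Gamma$ is the curve given by the valuation of the completed ring. It maps birationally onto $C$.

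\medskip\noindent\emph{Step 3: intersection numbers.} Let $A_k$ be the nef class on $\Sigma'$ given by the three degree bounds for $\Psi_k$. By adjunction, $\sum A_k-(K_{\Sigma'}-\pi^*K_{\Sigma_0})$ is represented by an effective divisor not containing $\Gamma$. Explicitly, in each affine chart the form $d\xi\wedge da/\prod\partial_\tau\Psi_k$ has no zeros on the normalization, because for a finite projection the K\"ahler different lies in the Dedekind different \cite{Kunz}. Since $A_k\Gamma\leq3\eta\nu$ and $2g-2=\nu+K_{\Sigma_0}C$, we get $\Gamma^2\geq(1-24\eta)\nu$ on $\Sigma'$, hence also on $\Sigma_1$.

We have $\Gamma\,\pi^*C=C^2=2td$. The index theorem and \eqref{hodge} with $A=\Gamma$ give
\[\deg\pi\leq4/\gamma<s,\qquad\textstyle\sum A_k\,\pi^*C\leq192\eta td<C^2 .\]
The second inequality shows that $C$ is not a branch curve of $\pi$.

Now pass to $\Sigma$, and put $\cN=N^*\mathcal O(1)$. If a curve $Z$ is contracted by $\pi$, then
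\begin{equation}\label{exc}
\Gamma Z\leq2\leq2\cN Z,
\end{equation}
since $C$ has multiplicity at most two. The polar divisor of $N$ on $\Sigma_1$ is bounded by the product of the leading coefficients of the $\Psi_k$, so its intersection number with $\Gamma$ is at most $16\eta\nu$. By \eqref{exc}, passing from $\Sigma_1$ to $\Sigma$ lowers $\Gamma^2$ by at most twice this number. So $\Gamma^2\geq(1-56\eta)\nu$ on $\Sigma$.

The section $\Phi$ is nonzero, as $1,\xi,a,\xi a$ are independent over $L^s$. It vanishes on $\Gamma$, and its class $A=\pi^*\mathcal O(1,1)+s\cN$ is nef. By \eqref{nC}, $A^2\geq A\Gamma\geq\nu$ and $\Gamma^2\geq(1-60\eta)A\Gamma$. Write $\Gamma=uA+v$ with $vA=0$. Then $1-60\eta\leq u\leq1$ and $-v^2\leq60\eta A^2$. The index theorem now gives the first of the inequalities
\begin{equation}\label{prop}
\Gamma D\geq0.9\,AD,\qquad D\,\pi^*C\leq(5/\gamma)AD\qquad\text{for all nef }D .
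\end{equation}
The second follows from \eqref{hodge} and the first, applied to $\pi^*C$.

\medskip\noindent\emph{Step 4: a local inequality.} We claim that if $\pi$ is not \'etale along an integral curve $Z\subset\Sigma$, then
\begin{equation}\label{local}
\Gamma Z\leq\tfrac12AZ+\tfrac2s\,Z\,\pi^*C .
\end{equation}
For contracted curves this follows from \eqref{exc}. Otherwise consider a formal branch of $Z$ at a point $z\in\Gamma$. Let $\ord$ be its valuation, and let $b$ be its local intersection number with $\Gamma$. The ideal $I$ of $\Gamma$ at $z$ has $\ord I\geq b$. As $C$ is nodal, $\pi$ maps the germ of $\Gamma$ isomorphically onto a germ $f=0$ consisting of one or two branches of $C$.

Along $Z$, either the ramification index is at least two, or $Z\to\pi(Z)$ is inseparable. Pulling back an equation of the image of our branch and intersecting with $\Gamma$, we get $\ord f\geq2b$ in both cases. Choose a matrix $\tilde N$ over the completed local ring of $\Sigma_0$ with $\tilde N\equiv N\pmod I$. The form $\Phi$ with $\tilde N$ in place of $N$ equals $ff'$ for some $f'$. Since the coefficients are $s$-th powers,
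\[\ord(\Phi-ff')\geq sb .\]
Thus $\ord\Phi\geq2b$. If $\Phi\not\equiv0$ on $Z$, summing over the branches proves \eqref{local}.

Suppose that $\Phi\equiv0$ on $Z$. Then $\ord f+\ord f'\geq sb$. The branches with $\ord f\geq\ord f'$ contribute at most $\frac2sZ\,\pi^*C$ to $\Gamma Z$. At any other branch $f'$ is not a unit. Since $N_0(z)\neq0$, the bilinear form at $z$ is then a multiple of the product of the local coordinates. So $f,f'$ generate the maximal ideal at $\pi(z)$, and this ideal has order $\ord f\geq2b$. It follows that $\ord(N-N(z))\geq b$, and $\det N_0(z)=0$.

If $\det N_0\not\equiv0$ on $Z$, these branches contribute at most $2\cN Z\leq AZ/2$. If $\det N_0\equiv0$, then on the normalization of $Z$ the form $\Phi$ is proportional to $\la u^s,x\ra\la v^s,y\ra$, where $u,v$ are maps to $\PP^1$ of degree at most $\cN Z$. The two factors cannot both vanish identically, for then $Z\to\pi(Z)$ would have degree at least $s>\deg\pi$. A nonzero factor has degree at most $AZ$, and it has order at least $2b$ at each of the branches considered. This proves \eqref{local}.

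\medskip\noindent\emph{Step 5: the extension is trivial.} The ramification divisor $D_1=K_{\Sigma_1}-\pi^*K_{\Sigma_0}$ is effective. It is also nef (compare \cite{Ein}). Indeed, $D_1Z<0$ would imply $Z^2<0$ and $K_{\Sigma_1}Z<-2$. The same inequalities would hold on the minimal resolution, contrary to the genus formula. Let $D$ be the pullback of $D_1$ to $\Sigma$. By \eqref{prop}, \eqref{local} and \eqref{s},
\[0.9\,AD\leq\Gamma D\leq\Bigl(\frac12+\frac{10}{s\gamma}\Bigr)AD\leq0.6\,AD .\]
Hence $D_1=0$. By purity $\Sigma_1\to\Sigma_0$ is \'etale, so it is an isomorphism. Thus $N$ extends to a rational map on $\lambda\times\mu$, say of bidegree $(\alpha,\beta)$. Taking the two rulings for $D$ in \eqref{prop} gives
\begin{equation}\label{ab}
s\alpha+1\leq t/0.9,\qquad s\beta+1\leq d/0.9 .
\end{equation}

\noindent\emph{Step 6: gluing.} We have $2\alpha<t$ and $2\beta<d$. So the extension is unique, and it is defined over $\F(\lambda,\mu)$, as it is found by solving linear equations. For general $y\in\mu$, its restriction to $\lambda\times\{y\}$ is determined by its values at the $t$ points of $Y$ on that line. Therefore its value at a general point $(x,y)$ does not depend on the line $\mu$ through $y$. Similarly it does not depend on $\lambda$. We obtain a rational map on $\PP^2\times\PP^2$ of bidegree $(\alpha,\beta)$ which extends $N$, and \eqref{ab} gives $|e_1|\le1/8$.
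\end{proof}

If $G$ is bilinear, we write $G=\la Mx,y\ra$ and $e_1=1$. In either case let $S_1,T_1$ be the largest powers of $p$ with $M$ over $\F[x^{S_1},y^{T_1}]$. We put $S_1=R$ if $x$ does not occur in $M$, and $T_1=Q$ if $y$ does not occur. Define
\[r=\min(S_1,T_1)\geq1/(60\kappa).\]
This will be the order of the field of linearity.

\begin{Lemma}\label{sharp}
Let $\tilde M$ be an invertible matrix of forms in $\F[x^r,y^r]$, such that $\la\tilde Mx,y\ra$ is a multiple of $G$ of size at most $2000$. Then $\la\adj(\tilde M)x^R,y^Q\ra^{1/r}$ is a nonzero multiple of $G$ of size at most $70$. In particular $S_1,T_1\leq70r$.
\end{Lemma}
\begin{proof}
The form is nonzero because $\adj\tilde M$ has degrees less than $R$ and $Q$. Its size is at most $(1/(0.9\kappa)+4000)/r\leq70$. Let $P\in\cB$. Differentiating along $F_P$ gives $\tilde MP\parallel P^R$ on $F_P$. Hence $\adj(\tilde M)P^R\parallel P$, also when $\tilde MP=0$. Since $\la P,y^Q\ra=0$ on $F_P$, Lemma \ref{rig}(4) applies. For the last claim take $\tilde M=M$ and use Lemma \ref{rig}(2).
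\end{proof}

\section{A multilinear equation}\label{sec:multi}

\subsection{Determinantal forms}

Let $J$ be a finite set whose elements are of \emph{point type} or of \emph{line type}. To each $j\in J$ we attach a space $V_j=k^3$ over an infinite field $k$, and a vector variable $w_j$. On $v=(v_j)\in\bigoplus V_j$ we impose the $n_j=2$ conditions $v_j\parallel w_j$ for point type, and the $n_j=1$ condition $\la v_j,w_j\ra=0$ for line type. In both cases the conditions are represented by an element of $\bigwedge^{n_j}V_j^*$ which is linear in $w_j$.

Let $U\subset\bigoplus V_j$ have dimension $\sum n_j$. Contracting its Pl\"ucker vector $\Pl U$ with these elements gives a multilinear form $\Delta_U$, the determinant of the conditions on $U$. Replacing $U$ by its annihilator and exchanging the types does not change $\Delta_U$; we call this \emph{duality}. By \emph{rescaling} we mean multiplying the $V_j$ by nonzero scalars.

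The \emph{rank} of a pair of variables in a multilinear form is its rank as a bilinear form in that pair, over the field of the other variables. The two variables are \emph{adjacent} if this rank is three.

\begin{Prop}\label{det}
Let $\Delta$ be an irreducible multilinear form whose adjacency graph is connected and joins only variables of different types. Then $\Delta=\Delta_U$ for a subspace $U$, which is unique up to rescaling.
\end{Prop}

We first record a formula. Let $a$ be of point type and $b$ of line type, adjacent in $\Delta_U$. The other conditions cut out a $3$-dimensional subspace of $U$. Let $A_a,A_b$ be the matrices of its projections to $V_a,V_b$, in a suitably normalized basis. Then
\begin{equation}\label{pivot}
\Delta_U=\la Mw_a,w_b\ra,\quad M=A_b\adj A_a,\qquad\Delta'_U=\la M'w_b,w_a\ra,\quad M'=A_a\adj A_b,
\end{equation}
where $\Delta'_U$ is the form of $U$ with the types of $a$ and $b$ exchanged. The entries of $M,M'$ and the two determinants $\det A_a,\det A_b$ are contractions of components of $\Pl U$, so they are multilinear. We have $\adj M=(\det A_a)M'$ and $\adj M'=(\det A_b)M$. If $\Delta_U$ is irreducible, then the square of a common factor of the entries of $M'$ divides $\det A_b$. So there is no such factor, and $\Delta'_U$ is irreducible too.

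\begin{proof}[Proof of Proposition \ref{det}]
We use induction on $|J|$, the case $|J|=1$ being clear. Number $J=\{0,1,\dots,m\}$ so that $1$ is adjacent to $0$, and each $i\geq2$ is adjacent to one of $1,\dots,i-1$. By induction, $\Delta=\Delta_\Lambda$ for some $\Lambda\subset\bigoplus_{j\geq1}V_j$ over the function field of the $w_0$-plane. We show that after rescaling by rational functions of $w_0$, the vector $\Pl\Lambda$ is linear in $w_0$.

Impose the conditions $i+1,\dots,m$ on $\Lambda$ and project to $V_1\oplus\dots\oplus V_i$. This gives a space $\Lambda_i$ whose Pl\"ucker vector $p^{(i)}$ is a contraction of $\Pl\Lambda$, multilinear in $w_{i+1},\dots,w_m$. The vector $p^{(1)}$ consists of coefficients of $\Delta$, so it is linear in $w_0$. Suppose that $p^{(i-1)}$ is linear in $w_0$. By duality assume that $i$ has line type.

Since $i$ is adjacent to an earlier variable, $\Lambda_i$ is the graph of a surjective map $A\colon\Lambda^+\to V_i$. We have $\Delta=\la A\zeta,w_i\ra$, where $\zeta\in\Lambda^+$ is the solution of the conditions $1,\dots,i-1$ given by Cramer's rule. No component $\zeta_j$ vanishes identically. Otherwise the direction of $\zeta$ would not depend on $w_j$, and $\Delta$ would be reducible. The solutions $(v,w_1,\dots,w_{i-1})$ with $v\in\PP(\Lambda^+)$ and all $v_j\neq0$ form an irreducible variety of dimension $2(i-1)$, which contains the graph of $\zeta$. Hence $\zeta$ is a general point of $\PP(\Lambda^+)$.

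Write $p^{(i)}=p_0+p_1+p_2+p_3$ according to the degree in $V_i$. Here $p_e\neq0$ is obtained from $\Pl\Lambda^+$ and $\bigwedge^eA$, and $p_1$ has the same coefficients as $p^{(i-1)}$. By the theory of elementary divisors, the order of $p_e$ along any prime divisor is a convex function of $e$. The entries of $p_1$ are coprime. Rescale $V_i$ by a homogeneous rational function of $w_0$, keeping $p_1$ fixed, so that $p_2$ is polynomial and has no factor in $w_0$ alone. By convexity $p_0$ and $p_3$ are polynomial. The four degrees in $w_0$ are $1-\epsilon,1,1+\epsilon,1+2\epsilon$ for some integer $\epsilon$, so $\epsilon\in\{0,1\}$. We have to exclude $\epsilon=1$. In that case $\Lambda^+$ and $\zeta$ do not depend on $w_0$, and $A=A(w_0)$ is linear.

If $0$ has point type, then $1$ has line type. As $w_1$ varies, $\zeta$ stays in a $2$-dimensional space. So $0$ and $1$ are not adjacent, a contradiction.

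Let $0$ have line type. A common factor of the entries of $p_2$ would involve one of $w_{i+1},\dots,w_m$, and its square would divide $p_3$. This is impossible by multilinearity. So $A(w_0)$ has rank at least two outside a finite subset of the $w_0$-plane. It is nowhere zero, since $0$ and $1$ are adjacent, and it has rank three in general. Hence the pairs $(v,w_0)\in\Lambda^+\times\PP^2$ with $A(w_0)v=0$ form a set of dimension less than $\dim\Lambda^+$. As $\zeta$ is general, $w_0\mapsto A(w_0)\zeta$ has rank three. So $0$ and $i$ are adjacent, although they have the same type. This is again a contradiction.

Thus $\Pl\Lambda$ is linear in $w_0$, and it parametrizes a plane in a Grassmannian. By duality let $0$ have line type. There are two kinds of such planes. In the first, $\Lambda=\Lambda_0\oplus\la b(w_0)\ra$ with $\Lambda_0$ fixed and $b$ linear. The dual of the argument for point type shows that then $0$ and $1$ are not adjacent. In the second, $\Lambda=\{v\in\Lambda^+:\la Av,w_0\ra=0\}$ with $\Lambda^+$ and $A$ fixed. We take for $U$ the graph of $A$.

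For uniqueness, note that any solution $U$ is such a graph, and is determined by its family $\Lambda$ up to rescaling $V_0$. By induction, the families of two solutions differ by a rescaling $(\tau_j)$ with $\tau_j\in k(w_0)$. If $a,b\geq1$ are adjacent, then the nonzero component of $\Pl\Lambda$ which gives $\det A_b$ in \eqref{pivot} is multiplied by $(\tau_b/\tau_a)^2$, relative to $\Delta$. It is linear in $w_0$ for both solutions, so $\tau_b/\tau_a$ is constant. Connectedness finishes the proof.
\end{proof}

\subsection{Separating the Frobenius powers}

We now regard Frobenius powers of $x$ and $y$ as independent vector variables $x_0,\dots,x_a$, $y_0,\dots,y_b$. They have \emph{positions} $1=S_0<\dots<S_a$ and $1=T_0<\dots<T_b$, which are powers of $p$. The ratios of consecutive positions are the \emph{gaps}. For a form $F$ in these variables, $\bar F(x,y)$ is obtained by substituting $x_j=x^{S_j}$ and $y_j=y^{T_j}$, and we put $|F|=|\bar F|$. If the degree of $F$ in each variable other than $x_a,y_b$ is smaller than the following gap, then $\bar F=0$ implies $F=0$. We call this \emph{uniqueness of digits}.

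\begin{Def}
A \emph{model} is an irreducible multihomogeneous form $\Phi$ with $G\mid\bar\Phi$, with $|\Phi|\leq2000$ and with gaps at least $10^5$. We require that it is linear in $x_0,y_0$ and in all variables other than $x_a,y_b$, and that $\nabla_{x_a}\Phi\neq0\neq\nabla_{y_b}\Phi$.
\end{Def}

For $P\in\cB$, let $\Pi_P$ be the product of points and lines defined by $x_j=P^{S_j}$ and $\la P^{RT_j},y_j\ra=0$. By uniqueness of digits, a model vanishes on $\Pi_P$.

\begin{Lemma}\label{rig2}
Let $\Phi$ be a model with gaps greater than $4000m$, and let $\kappa<1/(40000m)$. Suppose that in each variable the degree of $F$ is at most $m$ times that of $\Phi$. If $F$ vanishes on all $\Pi_P$, then $\Phi\mid F$.
\end{Lemma}
\begin{proof}
Substitute $y_0=\nabla_{y_0}\Phi\times z$ in $F$, with a constant vector $z$. The result $F_1$ vanishes on all $\Pi_P$, its degrees are at most $2m$ times those of $\Phi$, and it does not involve $y_0$. Lemma \ref{rig}(4) and (2) give $\bar F_1=0$, so $F_1=0$. As $z$ varies, the substituted points are dense in $\{\Phi=0\}$.
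\end{proof}

Put $v_j=\nabla_{y_j}\Phi\times z_j$, with constant vectors $z_j$. On $\Pi_P$ the vector $v_j$ is orthogonal to $P^{RT_j}$. So Lemma \ref{rig2} gives the following identities on $\Phi=0$, where $\partial_{v_j}$ acts on $y_j$ and the $v_j$ are held fixed:
\begin{equation}\label{rule}
\partial_{v_j}\partial_{v_k}\Phi=0\quad(j\neq k),\qquad\partial_{v_b}^{(e)}\Phi=0\quad(e<m).
\end{equation}
The first identity holds for every model. It says that the direction of $\nabla_{y_k}\Phi$ is constant when a linear variable $y_j$ moves along the line $\Phi=0$. In particular, two linear $y$-variables are never adjacent. The same holds for the $x$-variables.

We equip a model with a set $\cV$ of linear variables whose adjacency graph is connected, and in which $x_0,y_0$ are adjacent. It contains all variables except possibly $x_a$ and $y_b$. Variables outside $\cV$ are \emph{pending}. Our first model is $\la M(x_1,y_1)x_0,y_0\ra$ from Section \ref{sec:bil}, with $\cV=\{x_0,y_0\}$; we omit $x_1$ or $y_1$ if it does not occur.

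A pending variable $y_b$ is \emph{free} if for some $x_j\in\cV$ the map $y_b\mapsto\nabla_{x_j}\Phi$ between projective planes has nonzero Jacobian. The definition for $x_a$ is symmetric.

\begin{Lemma}\label{free}
Let $y_b$ be pending. It is free if $x_a\in\cV$ or $S_a>T_b$. If $x_a$ is pending and $S_a=T_b$, then $x_a$ or $y_b$ is free.
\end{Lemma}
\begin{proof}
Suppose that $y_b$ is not free, and consider the direction of $u=\nabla_{y_b}\Phi$ on $\Phi=0$. It is constant along the lines on which a single variable $w\in\cV$ moves. For $y$-variables this is \eqref{rule}, and for $x$-variables it is our assumption. So it is a rational function $f_w$ of the variables other than $w$. If $w,w'$ are adjacent, then fixing the other variables leaves a flag variety, on which the direction must be constant. Hence $f_w=f_{w'}$. By connectedness, $u\parallel f$ on $\Phi=0$, where $f$ is a vector of coprime forms in the pending variables only. The substitution in Lemma \ref{rig2} shows that $|f|\leq4000$.

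In all cases of the lemma, $\bar f=f_1^{T_b}$ with $|f_1|\leq4000/r<1$. So $f_1\neq0$ on $Y$. Also $\bar u\neq0$ on $Y$, since otherwise $u$ would vanish on all $\Pi_P$ and be divisible by $\Phi$. On each $F_P$, $P\in\cB$, either $\bar u=0$ or $f_1\parallel P^R$. Applying Lemma \ref{rig}(4) to $\bar u\otimes(f_1\times\nabla_yG)$, we get $f_1\parallel\nabla_yG$ on $Y$. If $x_a\in\cV$ or $S_a>T_b$, then $f_1$ is over $\F[x^p,y]$. This contradicts the symmetric version of Lemma \ref{geom}(1).

In the remaining case, multiply the coefficient of $\tau^j$ in $G(x,y+\tau f_1\times z)$ by $\bar u$. For $j<r+4$ the product has bounded size and vanishes on the lines $F_P$, so $G$ divides the coefficient. If $x_a$ is not free either, it follows that $Y$ is $(r+4)$-flat. Both $x$ and $y$ occur in $M$ in this case, so $r\geq s$. Lemma \ref{flat} now contradicts the maximality of $s$.
\end{proof}

If a free variable is linear, we simply add it to $\cV$. Otherwise we use the next lemma.

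\begin{Lemma}\label{step}
Let $y_b$ be free and not linear. Suppose that $|\Phi|\leq1000$, and that the gaps and $\kappa$ satisfy the bounds of Lemma \ref{rig2} for some $m\geq10^5+2$. Then there is a model $\Phi^+$ with a new pending variable $y_{b+1}$, with $T_{b+1}/T_b\geq m-2$, and with $y_b$ added to $\cV$. Moreover $|\Phi^+|\leq2|\Phi|$, and $\bar\Phi^+/\bar\Phi$ is the $r$-th power of a form.
\end{Lemma}
\begin{proof}
Let $x_j$ show that $y_b$ is free, and put $f=\nabla_{x_j}\Phi$. Given a direction $v$ at $y_b$, substitute $x_j=f\times\partial_vf$ in the second identity of \eqref{rule}. This gives $\det(f,\partial_vf,\partial_v^{(e)}f)=0$ for $e<m$. So $f$ maps lines to lines modulo order $m$. Apply Lemmas \ref{fund} and \ref{desc} over the field of the other variables, noting that a projectivity is determined by its terms of order at most two. We obtain
\[Ny_b=\varepsilon f,\]
where $N$ is an invertible matrix of coprime forms in $y_b^S$ and the variables other than $x_j,y_b$, with $S\geq m-2$. As $\Phi$ is irreducible, $\varepsilon$ is a form.

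Differentiating in $y_b$ gives $N=\varepsilon\,df+f\otimes d\varepsilon$. Since the entries of $N$ are coprime, $\varepsilon$ is squarefree and each of its factors has nonzero derivative in $y_b$. Moreover $\varepsilon$ divides the $2\times2$ minors of $N$. These are polynomials in $y_b^S$, so $\varepsilon^S$ divides them. Hence $\deg\varepsilon\leq2\deg\Phi/(S-2)$ in each variable. In particular, $\varepsilon$ involves no linear variable, so $\bar\varepsilon$ is an $r$-th power.

The matrix $N$ involves $y_b$, as otherwise $\Phi$ would be linear in $y_b$. Take $S$ maximal, put $y_{b+1}=y_b^S$ in $N$, and let $\Phi^+=\la x_j,Ny_b\ra$. This form is irreducible, $y_b$ is adjacent to $x_j$, and the old adjacencies persist. Finally $\nabla_{x_a}\Phi^+\neq0$, because $\nabla_{x_a}(\varepsilon\Phi)\neq0$.
\end{proof}

\subsection{The cyclic symmetry}

Repeating Lemma \ref{step} could make the size grow and the gaps shrink. A symmetry of the models prevents both.

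\begin{Lemma}\label{uniq}
Two models with the same $a$ and $b$ have the same positions and are proportional.
\end{Lemma}
\begin{proof}
Let $f,f'$ be their coefficient vectors with respect to $x_0,y_0$. By Lemma \ref{flat}, $G$ divides $\bar f\wedge\bar f'$. By Lemma \ref{rig}(2) this exterior product is zero. We now remove the variables one at a time, keeping the property $\bar f\parallel\bar f'$.

Let $x_j$ be the first remaining $x$-variable. The entries of $f$ are coprime and $\partial f/\partial x_j\neq0$, so $f\wedge\partial f/\partial x_j\neq0$. By uniqueness of digits, $S_j$ is the largest $S$ for which the direction of $\bar f$ is defined over $\F(x^S,y)$. So $S_j$ is the same in both models. If $j<a$, write $f=Nx_j$ and $f'=N'x_j$. These matrices have rank at least two, by coprimality, and so have $\bar N,\bar N'$. By uniqueness of digits, $\bar Nx_j\parallel\bar N'x_j$ for an independent variable $x_j$. Hence $\bar N\parallel\bar N'$, and we continue with $N,N'$. The $y$-variables are treated in the same way. At the end we have two proportional vectors of coprime forms.
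\end{proof}

A \emph{round} starts from a model $\Phi$ of size at most $280$ whose gaps are at least $r$. If two variables are pending, we assume that their positions differ by a factor of at most $70$. The first model has these properties, by Lemma \ref{sharp}. If there is a pending variable, then one is free by Lemma \ref{free}. We add it to $\cV$, using Lemma \ref{step} with $m=10^{10}$ if necessary. If $\Phi$ had a second pending variable, this is now free by Lemma \ref{free}, and we treat it with $m=10^5+2$. Call the resulting model $\Phi^+$. It has size at most $4|\Phi|$, and all variables of $\Phi$ lie in its set $\cV$.

Write $\Phi^+=\la Mx_0,y_0\ra$, and let $M'$ be $\adj M$ divided by the greatest common divisor of its entries. Apply Proposition \ref{det} over the field of the new pending variables, giving point type to the $x_j$ and line type to the $y_j$. By \eqref{pivot} and the remarks after it, $M'$ is linear in each of $x_1,\dots,x_a,y_1,\dots,y_b$. Consider the irreducible form
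\[\Xi=\la M'x',y'\ra .\]
If the round created a variable $x_{a+1}$, substitute $x'=x_{a+1}^{R/S_{a+1}}$. Otherwise rename $x'$ as $x_{a+1}$ and put $S_{a+1}=R$. Do the same with $y'$ and $Q$. Remove all factors which involve only the newly created variables. Finally, take $r$-th roots of the coefficients and lower all indices by one. We obtain a form $\Phi^\sharp(x_0,\dots,x_a;y_0,\dots,y_b)$, with positions $S_{j+1}/r$ and $T_{j+1}/r$.

\begin{Prop}\label{rot}
The form $\Phi^\sharp$ is proportional to $\Phi$. We have $|\Phi|\leq70$, $S_j=r^j$ for $j\leq a+1$, and $T_j=r^j$ for $j\leq b+1$.
\end{Prop}
\begin{proof}
We check that $\Phi^\sharp$ is a model of size at most $70$. The exponent $R/S_{a+1}$ is more than twice the degree of $M'$ in a newly created $x_{a+1}$, and similarly for $y_{b+1}$. So a nonzero expression which is quadratic in the coefficients of $\Xi$ stays nonzero after the substitution. This applies to the $2\times2$ minors which show that $\Xi$ does not split along a partition of its linear variables. It also applies to $f\wedge\partial f/\partial x_{a+1}$, where $f$ is the coefficient vector with respect to the linear variables that remain. The latter is nonzero because $M$, and hence $M'$, is not a function of $x_{a+1}^p$. So $\Phi^\sharp$ is irreducible and has nonzero derivatives in its last variables.

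By Lemma \ref{sharp}, $|\Phi^\sharp|\leq70$, and $G$ divides the product of $\bar\Phi^\sharp$ with the $r$-th roots of the factors we removed. The root of the common divisor of $\adj M$ has size less than one. The root of the other factor has size at most $70$, and it involves only positions at least $10^5$. By Lemma \ref{rig}(2), $G$ divides neither, so $G\mid\bar\Phi^\sharp$.

It remains to see that both first positions are $1$. Suppose that $S_1=r<T_1$. Then $G^2\mid\bar\Phi^\sharp$ by Lemma \ref{rig}(2), so $G$ divides $\nabla_x\bar\Phi^\sharp$. This nonzero vector has size at most $70$ and is over $\F[x^S,y]$ for some $S\geq10^5$, which is impossible.

Thus $\Phi^\sharp$ is a model, and Lemma \ref{uniq} gives all the claims.
\end{proof}

It follows that $|\Phi^+|\leq280$, that all its gaps equal $r$, and that its pending variables have equal positions. So we can start another round. The positions are bounded, so eventually a round creates no new variable. We have proved the following.

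\begin{Cor}\label{final}
There is a multilinear model $\Phi$ with no pending variable, with positions $r^j$, and with $\Phi^\sharp$ proportional to $\Phi$. We have $R=r^{a+1}$, $Q=r^{b+1}$, $|\Phi|\leq70$ and $\bar\Phi=Ge$, where $e$ is the product of $e_1$ and an $r$-th power.\qed
\end{Cor}

\section{Proof of the main theorem}\label{sec:end}

\subsection{Construction of the linear set}

Take $\Phi$ from Corollary \ref{final}, and write $R=r^i$, $q=r^h$. Index the variables by $\mathbb Z/h$, giving $x_j$ the index $j$ and $y_j$ the index $i+j$. By Proposition \ref{det}, $\Phi=\Delta_W$ for a subspace $W\subset\bigoplus V_j$ of dimension $h+i$. Define $\sigma$ by $(\sigma v)_j=v_{j-1}^r$.

By \eqref{pivot}, the proportionality of $\Phi^\sharp$ and $\Phi$ says that $W$ and $\sigma W$ have the same form when $1,\dots,i$ are the indices of point type. By uniqueness in Proposition \ref{det}, $\sigma W$ is obtained from $W$ by a rescaling $(\tau_j)$. The equations $c_j=\tau_jc_{j-1}^r$ have a solution in $(\F^*)^h$. After rescaling by it, we have $\sigma W=W$. By Lang's theorem, $W$ is then spanned by vectors fixed by $\sigma$. These are the vectors $(u,u^r,\dots,u^{r^{h-1}})$, where $u$ runs through an $\F_r$-subspace $U\subset\F_q^3$ of dimension $h+i$.

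Substitute $x=\ell\times\ell^q$ and $y=\ell^R$. The conditions with index $j<i$ become the two rows $\la u,\ell\ra^{r^j}$ and $\la u,\ell\ra^{r^{h+j}}$, where $u$ runs through a basis of $U$. A condition with index $j\geq i$ becomes the row $\la u,\ell\ra^{r^j}$. So $\bar\Phi(\ell\times\ell^q,\ell^R)$ is a Moore determinant, and it is proportional to $\prod_P\la P,\ell\ra^{[w(P)]}$. The divisor of $\bar\Phi$ on $\Theta$ is therefore
\begin{equation}\label{div}
\sum_P[w(P)]\,F_P+\sum_\ell[w(\ell)-i]\,F_\ell .
\end{equation}
The coefficient of $F_\ell$ is found by intersecting with $F_\ell$. Note that $w(\ell)-i$ is the weight of the point $\ell$ with respect to
\[U^\perp=\{v:\Tr_{q/r}\la u,v\ra=0\text{ for all }u\in U\},\]
which has dimension $2h-i$. So the symmetry of Section \ref{sec:prel} persists, and it exchanges $U$ and $U^\perp$ up to a field automorphism. In particular $\cB\subset\cL_U$. It remains to prove that $e$ is constant.

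\subsection{Removing the extra factor}

For a factor $F$ of $\bar\Phi$, let $m_F(P)$ be the coefficient of $F_P$ in its divisor on $\Theta$. Choose coordinates with $P=(0,0,1)$, $x=(\xi,z,1)$ and $y=(a,-1,b)$. On $X$ we have $b=z^R-a\xi^R$, and $F$ becomes a polynomial in $\xi,z,a$ of degree less than $Q$ in $a$. On $\Theta$ we also have $z=a^Q\xi+O(\xi^q)$. Let $F^{\rm low}(\xi,z;a)$ be the part of $F$ of lowest degree in $(\xi,z)$. By uniqueness of digits $F^{\rm low}(1,a^Q;a)\neq0$, so this is the leading coefficient of $F|_\Theta$ along $F_P$. Thus \emph{$m_F(P)$ is also the multiplicity of $F|_X$ along $F_P$.}

Call a long line \emph{good} if it has weight $i+1$. The coefficients of the $F_\ell$ in \eqref{div} add up to at most $70n^*$, and a long line which is not good contributes more than $r$. So there are at least $0.9n^*$ good lines. For a good line, $e$ does not vanish identically on $F_\ell$.

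\begin{Lemma}\label{good}
If $P\in\cL_U$ lies on a good line, then $P\in\cB$, and hence $m_e(P)=[w(P)]-1\equiv0\pmod p$.
\end{Lemma}
\begin{proof}
Use the coordinates above, with the good line at $a=0$. Let $\psi(a)$ be the leading coefficient of $\bar\Phi|_\Theta$ along $F_P$. If $P\notin\cB$, then $\psi=G(P,a)\,e^{\rm low}(1,a^Q;a)$ and $G(P,0)=0$. Since $\bar\Phi$ has $y$-degree less than $Q$, no exponent occurring in $\psi$ is then divisible by $Q$.

On the other hand, the vectors of $U^\perp$ orthogonal to $P$ form a space of dimension $m=h-i+w(P)$. By \eqref{div}, $\psi$ is proportional to the Moore determinant $\det\bigl((\alpha_k+\beta_ka)^{r^j}\bigr)_{0\leq j,k<m}$ attached to the $R$-th power of this space. The point $a=0$ has weight one in it. So we may assume that $\alpha_0=0\neq\beta_0$ and that $\alpha_1,\dots,\alpha_{m-1}$ are independent over $\F_r$. Then the coefficient of $a^{r^{m-1}}$ is nonzero. But $Q=r^{h-i}$ divides $r^{m-1}$, a contradiction.
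\end{proof}

\begin{Lemma}\label{power}
The form $e$ is a $p$-th power.
\end{Lemma}
\begin{proof}
Let $F$ be the product of the distinct irreducible factors of $e$ which have nonzero derivative in $x$ and multiplicity prime to $p$. Suppose that $F$ is not constant, and let $(\alpha,\beta)$ be its bidegree. It divides $e_1$, so $1\leq\alpha\leq t/8$ and $\beta\leq d/8$.

If $\ell$ is good, then $e|_{F_\ell}$ is a $p$-th power by Lemma \ref{good}. Hence the zeros of $F$ on $F_\ell$ are multiple. They lie at points of $\cB$ and have total multiplicity $\alpha$. A point of $\cB$ lies on $d+Q$ long lines, so
\[\sum_Pm_F(P)(m_F(P)-1)\geq\frac{0.9\,n^*\alpha}{d+Q}\geq0.8\,\alpha dR .\]
A general directional derivative $\partial F$ in $x$ is coprime to $F$, also on $X$ by Lemma \ref{rig}(1). The derivation $\partial$ kills $\la x^R,y\ra$, so $\partial F|_X$ has multiplicity at least $m_F(P)-1$ along $F_P$. Thus the sum above is at most the $h_y$-degree of the curve $F=\partial F=0$ on $X$. This is at most $2\alpha\beta R+\alpha^2<0.8\,\alpha dR$, a contradiction.

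The same holds with $y$ in place of $x$. Every irreducible form has a nonzero derivative, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $P\in\cL_U$, the coefficient of $F_P$ in \eqref{div} is $1\pmod p$. By Lemma \ref{power}, $\cB=\cL_U$. Let $(\alpha,\beta)$ be the bidegree of $e$. Good lines exist, so $G\nmid e$. The curve $G=e=0$ on $X$ contains each $F_P$ with multiplicity at least $m_e(P)$. Comparing $h_y$-degrees gives
\[\alpha(q+1)+R\beta=\sum_Pm_e(P)\leq R(t\beta+d\alpha)+t\alpha .\]
By \eqref{kappa} this implies $\alpha/t\leq2\kappa\,\beta/d$. By symmetry $\beta/d\leq2\kappa\,\alpha/t$. Hence $\alpha=\beta=0$.

The divisor \eqref{div} is therefore the reduced divisor of Proposition \ref{G}. So both $U$ and $U^\perp$ define scattered linear sets. By Example \ref{ex}, $h+i\leq3h/2$ and $2h-i\leq3h/2$. Thus $h=2i$, $R=\sqrt q$, and $\cB=\cL_U$ is maximum scattered. This settles the case of irreducible $G$, to which the theorem was reduced in Section \ref{sec:prel}.
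\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} {\sc S. Ball, A. Blokhuis, M. Lavrauw:} Linear $(q+1)$-fold blocking sets in $\PG(2,q^4)$, Finite Fields Appl. {\bf 6} (2000), 294--301.

\bibitem{BGMP} {\sc D. Bartoli, M. Giulietti, G. Marino, O. Polverino:} Maximum scattered linear sets and complete caps in Galois spaces, Combinatorica {\bf 38} (2018), 255--278.

\bibitem{BD} {\sc L. M. Batten, J. M. Dover:} Some sets of type $(m,n)$ in cubic order planes, Des. Codes Cryptogr. {\bf 16} (1999), 211--213.

\bibitem{Blokhuis} {\sc A. Blokhuis:} On the size of a blocking set in $\PG(2,p)$, Combinatorica {\bf 14} (1994), 111--114.

\bibitem{BL} {\sc A. Blokhuis, M. Lavrauw:} Scattered spaces with respect to a spread in $\PG(n,q)$, Geom. Dedicata {\bf 81} (2000), 231--243.

\bibitem{BL2} {\sc A. Blokhuis, M. Lavrauw:} On two-intersection sets with respect to hyperplanes in projective spaces, J. Combin. Theory Ser. A {\bf 99} (2002), 377--382.

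\bibitem{BLSS} {\sc A. Blokhuis, L. Lov\'asz, L. Storme, T. Sz\H onyi:} On multiple blocking sets in Galois planes, Adv. Geom. {\bf 7} (2007), 39--53.

\bibitem{BSS} {\sc A. Blokhuis, L. Storme, T. Sz\H onyi:} Lacunary polynomials, multiple blocking sets and Baer subplanes, J. London Math. Soc. (2) {\bf 60} (1999), 321--332.

\bibitem{Bruen} {\sc A. A. Bruen:} Polynomial multiplicities over finite fields and intersection sets, J. Combin. Theory Ser. A {\bf 60} (1992), 19--33.

\bibitem{CK} {\sc R. Calderbank, W. M. Kantor:} The geometry of two-weight codes, Bull. London Math. Soc. {\bf 18} (1986), 97--122.

\bibitem{source} {\sc B. Csajb\'ok, M. R. Kepes, E. M. Robin, B. S\'ogor, S. Wang, E. Williams:} Small 3-fold blocking sets in $\PG(2,p^n)$, arXiv:2512.24689.

\bibitem{CMPZ} {\sc B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo:} Maximum scattered linear sets and MRD-codes, J. Algebraic Combin. {\bf 46} (2017), 517--531.

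\bibitem{Ein} {\sc L. Ein:} The ramification divisors for branched coverings of $\PP^n_k$, Math. Ann. {\bf 261} (1982), 483--485.

\bibitem{Hefez} {\sc A. Hefez:} Non-reflexive curves, Compositio Math. {\bf 69} (1989), 3--35.

\bibitem{Kunz} {\sc E. Kunz:} K\"ahler Differentials, Vieweg, Braunschweig, 1986.

\bibitem{Mumford} {\sc D. Mumford:} The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IH\'ES {\bf 9} (1961), 5--22.

\bibitem{Pardini} {\sc R. Pardini:} Some remarks on plane curves over fields of finite characteristic, Compositio Math. {\bf 60} (1986), 3--17.

\bibitem{split} Splitting weighted multiple blocking sets in $\PG(2,q)$, preprint, arXiv:2612.49674.

\bibitem{linconj} {\sc P. Sziklai:} On small blocking sets and their linearity, J. Combin. Theory Ser. A {\bf 115} (2008), 1167--1182.

\bibitem{Sz26} {\sc P. Sziklai:} The linearity conjecture, arXiv:2610.30503.

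\bibitem{1modp} {\sc T. Sz\H onyi:} Blocking sets in Desarguesian affine and projective planes, Finite Fields Appl. {\bf 3} (1997), 187--202.

\end{thebibliography}
\end{document}
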